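\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\perm}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}

\title{Symmetric differentials and symmetric tensors\\ on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

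\begin{abstract}
Let $X$ be a smooth complex projective surface and $X^{[n]}$ its Hilbert scheme of $n$ points. We compute the algebras $\bigoplus_k H^0(S^k\Omega_{X^{[n]}})$ and $\bigoplus_k H^0(S^kT_{X^{[n]}})$ for every $n$ beyond an explicit bound: they are the polynomial algebras on the one-forms and on the vector fields of $X$. The result on differentials holds for resolutions of symmetric products in any dimension. For large $n$, we prove that the cotangent or tangent bundle of $X^{[n]}$ is pseudoeffective only if it has a nonzero section. We also extend Danila's formula for the sections of tensor powers of tautological bundles to all exponents at once. Finally, when $\Omega_X$ is ample our bound is $n>9K_X^2$, and we show that its order of growth is optimal.
\end{abstract}

\section*{Introduction}
Let $X$ be a smooth projective surface and let $X^{[n]}$ be the Hilbert scheme of $n$ points on $X$. For a vector bundle $F$ on a projective variety $Y$, set
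$$R(Y,F):=\bigoplus_{k\geq 0}H^0(Y,S^kF).$$
Our purpose is to determine $R(X^{[n]},\Omega_{X^{[n]}})$ and $R(X^{[n]},T_{X^{[n]}})$ when $n$ is large.

The first algebra is a birational invariant, whose growth is Sakai's cotangent dimension \cite{Sak79}; its elements are a basic tool in hyperbolicity. The second one decides whether the tangent bundle is big, and has been studied in \cite{HLS22, BL}. Holomorphic and pluricanonical forms on $X^{[n]}$ are simply the $\perm_n$-invariant ones on $X^n$. In particular $X^{[n]}$ is of general type whenever $X$ is \cite{AA03}. An invariant \emph{symmetric} differential, however, usually acquires a pole along the exceptional divisor, and the problem is to know how many remain regular.

When $K_X$ is numerically trivial the answer comes from the Bochner principle; see \cite{Kob80}, and \cite{HP19} for pseudoeffectivity. In the opposite situation, Campana, Cadorel and Rousseau \cite{CCR22} construct jet differentials on symmetric products, under positivity assumptions on $X$ which become stronger as $n$ grows. For the tautological bundle $M^{[n]}$ of a line bundle $M$, Danila \cite{Dan07} proved that $H^0((M^{[n]})^{\otimes k})=H^0(M)^{\otimes k}$ if $k\leq n$, and Scala \cite{Sca15} described the sections of $S^kM^{[n]}$ by conditions along the pairwise diagonals of $X^n$. A formula valid for $k\leq n$ does not determine the algebra, or its growth, for any given $n$. To our knowledge it was not known, for instance, whether ampleness of $\Omega_X$ forces every $X^{[n]}$ to carry a symmetric differential.

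We answer these questions with a bound on $n$ that does not depend on $k$.

\vspace{0.3cm}\noindent
{\bf Theorem \ref{thm: omega}.} {\it Let $X$ be a smooth projective variety of dimension $d\geq 2$ and $Y$ a projective resolution of $S^nX$. Let $L$ be an ample and globally generated line bundle such that $T_X\langle \frac13L\rangle$ is ample. If $n>L^d$ and $n\geq h^0(\Omega_X)+2$, then
$$R(Y,\Omega_Y)=S^\bullet H^0(X,\Omega_X).$$}

\noindent
Thus all symmetric differentials come from the Albanese variety. For curves this follows from Abel's theorem, because the fibres of $S^nX\to\mathrm{Alb}(X)$ are projective spaces. In higher dimension $Y$ may be of general type, with trivial Albanese variety. For example, if $X$ is a fake projective plane, then $\Omega_X$ is ample, but $X^{[n]}$ has no symmetric differential of positive degree for $n\geq 82$. The tangent and the tautological bundles behave in the same way.

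\vspace{0.3cm}\noindent
{\bf Theorems \ref{thm: tangent}--\ref{thm: taut}.} {\it Let $X$ be a smooth projective surface, $E$ a vector bundle and $L$ an ample and globally generated line bundle on $X$. Let $n>L^2$.
\begin{itemize}
\item If $\Omega_X\langle\frac13L\rangle$ is ample and $n\geq h^0(T_X)+2$, then $R(X^{[n]},T_{X^{[n]}})=S^\bullet H^0(X,T_X)$.
\item If $E^*\otimes L$ is ample and $n\geq h^0(E)+2$, then $H^0(X^{[n]},(E^{[n]})^{\otimes k})=H^0(X,E)^{\otimes k}$ for all $k$.
\end{itemize}}

\noindent
Line bundles $L$ as above always exist. Hence, on every surface, \emph{neither the tangent nor the cotangent bundle of $X^{[n]}$ is big for large $n$}. We prove a stronger statement, which allows an arbitrary twist.

\vspace{0.3cm}\noindent
{\bf Theorem \ref{thm: pseff}.} {\it Let $(\cV,V)$ be one of the pairs $(\Omega_Y,\Omega_X)$, $(T_{X^{[n]}},T_X)$, $(E^{[n]},E)$ above, and let $h=h^0(V)$. If $n$ is large enough, then $h^0(S^k\cV\otimes\mathcal{M})=O(k^{h-1})$ for every line bundle $\mathcal{M}$. In particular $\cV$ is pseudoeffective if and only if $h>0$.}

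\vspace{0.3cm}
The proofs take place on $X^n$. Following the approach of Danila \cite{Dan01} and Scala \cite{Sca15} to tautological bundles, we translate regularity on the Hilbert scheme into membership in powers of diagonal ideals. For the cotangent bundle the exact condition depends on the direction in which two points collide. We replace it by a weaker one, which does not, at the cost of a factor $3$. We then expand a tensor according to its degree at the first point. The term of degree one forces the term of degree zero to be a polynomial in global sections. After this polynomial is subtracted, the lowest term has some degree $a\geq 1$, and it vanishes to order at least $a/3$ at each of the other $n-1$ points. This is impossible for large $n$, whatever $a$ and $k$ are.

Finally, we show that some bound on $n$ is necessary. For surfaces with ample cotangent bundle, theorem \ref{thm: omega} applies when $n>9K_X^2$. On the other hand there are $\gamma>0$ and such surfaces with $K_X^2$ arbitrarily large for which $\Omega_{X^{[n]}}$ is big for all $n\leq\gamma K_X^2$ (corollary \ref{crl: sharp}). We do not determine the exact threshold, nor the algebras below it.

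\begin{conventions}
i). Varieties are irreducible and defined over $\mathbb{C}$. An element of $S^kF_y$ is seen as a polynomial on $F_y^*$.

\noindent
ii). A vector bundle $F$ is \emph{big}, or \emph{pseudoeffective}, if the line bundle $\OO(1)$ on the bundle $\PP(F)$ of rank one quotients is. We use $\mathbb{Q}$-twists $F\langle\delta\rangle$ as in \cite[Section 6.2]{Laz04}.

\noindent
iii). On a smooth projective curve, $\mu_{\max}(F)$ is the largest slope of a nonzero subsheaf of $F$. In characteristic zero one has $\mu_{\max}(S^jF)=j\,\mu_{\max}(F)$ \cite[Section 6.4]{Laz04}.
\end{conventions}

\section{Symmetric tensors and diagonal ideals}\label{sec: diag}
Let $X$ be a smooth projective variety of dimension $d\geq2$, let $V$ be a vector bundle and $A$ a line bundle on $X$, and let $n\geq 2$.

\begin{notat}
Let $p_i:X^n\to X$ be the projections. We put $\bV:=\bigoplus_ip_i^*V$ and $\bA:=\bigotimes_ip_i^*A$. The line bundle $\bA$ is the pull-back of a line bundle $\mathcal{D}_A$ on $S^nX$, which is ample if $A$ is. A section of $S^k\bV$ is written as a polynomial $P(x;\xi)$ in the variables $\xi_i\in V_{x_i}^*$. We set
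$$G:=H^0(X,V),\qquad h:=\dim G,$$
and we map $G$ to $H^0(\bV)$ by $s\mapsto(p_1^*s,\dots,p_n^*s)$. We write $\II_{ij}$ for the ideal of the diagonal $\Delta_{ij}=\{x_i=x_j\}$, and $\mathcal{N}_{ij}$ for the kernel of the map $\bV\to p_i^*V|_{\Delta_{ij}}$, $v\mapsto v_i-v_j$.
\end{notat}

\begin{defin}
Let $c\geq 1$ be an integer. Let $\mathcal{A}^c_{ij}$ be the $\OO_{X^n}$-subalgebra of $S^\bullet\bV$ generated by $\mathcal{N}_{ij}$ and by the sheaves $\II_{ij}\cdot S^l\bV$, for $1\leq l\leq c$. A section of $S^k\bV\otimes\bA$ is \emph{$c$-admissible} if it is a section of $\mathcal{A}^c_{ij}\otimes\bA$ for all $i\neq j$.
\end{defin}

Since $G$ maps to $H^0(\mathcal{N}_{ij})$, the sections coming from $S^kG$ are $c$-admissible.

\begin{remark}\label{rmk: local}
Near a point of $\Delta_{ij}$, use the same local frame of $V$ on the factors $i$ and $j$, and put $\sigma=\xi_i+\xi_j$ and $w=\xi_i-\xi_j$. Then $\mathcal{N}_{ij}$ is generated by the components of $\sigma$, those of the other $\xi_l$, and the products of $\II_{ij}$ with the components of $w$. Write
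$$P=\sum_\alpha P_\alpha w^\alpha,$$
where the $P_\alpha$ are polynomials in $\sigma$ and in the other $\xi_l$. Then $P$ belongs to $\mathcal{A}_{ij}^c$ if and only if
\begin{equation}\label{eq: local}
P_\alpha \mbox{ vanishes to order at least } |\alpha|/c \mbox{ along }\Delta_{ij},\mbox{ for all }\alpha.
\end{equation}
In particular $S^\bullet\bV/\mathcal{A}^c_{ij}$ is locally a sum of sheaves $\OO/\II_{ij}^r$, whose only associated point is the generic point of $\Delta_{ij}$. It is therefore enough to check (\ref{eq: local}) in an analytic neighbourhood of one point of $\Delta_{ij}$.
\end{remark}

\begin{notat}\label{notat: chart}
Let $X^n_*\subset X^n$ be the open set of points lying on at most one pairwise diagonal. Let $B_*$ be its blow-up along the diagonals, and $q:B_*\to U:=B_*/\perm_n$ the quotient. The variety $U$ is smooth. If $d=2$, it is an open subset of $X^{[n]}$ whose complement has codimension at least two.

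Near a point of $\Delta_{12}\cap X^n_*$ we use the same analytic coordinates on the first two factors, and we write
\begin{equation}\label{eq: chart}
x_1=z+y,\qquad x_2=z-y,\qquad y=t\,(1,m_2,\dots,m_d),\qquad u=t^2.
\end{equation}
Then $(z,t,m,x_3,\dots,x_n)$ are coordinates on $B_*$, and $(z,u,m,x_3,\dots,x_n)$ are coordinates on $U$.
\end{notat}

\begin{notat}\label{notat: cases}
We consider a projective resolution $\rho:Y\to S^nX$, a vector bundle $\cV$ on $Y$ and an integer $c$, in three cases:
\begin{itemize}
\item[(a)] $Y$ is arbitrary, $V=\Omega_X$, $\cV=\Omega_Y$ and $c=3$;
\item[(b)] $d=2$, $Y=X^{[n]}$, $V=T_X$, $\cV=T_Y$ and $c=3$;
\item[(c)] $d=2$, $Y=X^{[n]}$, $V$ is arbitrary, $\cV=V^{[n]}$ and $c=1$.
\end{itemize}
Here $V^{[n]}$ is the bundle with fibre $H^0(V|_Z)$ at $Z\in X^{[n]}$. In each case there is a natural map $G\to H^0(Y,\cV)$. It is given by the sum map $Y\to\mathrm{Alb}(X)$ in (a), by the action of $\mathrm{Aut}^0(X)$ on $X^{[n]}$ in (b), and by restriction of sections in (c).
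\end{notat}

\begin{pps}\label{pps: adm}
In each of the three cases, pull-back embeds $H^0(Y,S^k\cV\otimes\rho^*\mathcal{D}_A)$ in the space of $c$-admissible sections of $S^k\bV\otimes\bA$. For $A$ trivial, the embedding commutes with the natural maps from $S^kG$.
\end{pps}
\begin{proof}
In case (a), the birational map $U\dashrightarrow Y$ is defined outside a subset of codimension two, so a section pulls back to a section of $S^k\Omega_U\otimes\mathcal{D}_A$. In all cases, therefore, we have a section over $U$. Away from the diagonals $q$ is \'etale, and the bundle under consideration pulls back to $\bV$. The diagonals have codimension $d\geq2$, so we obtain a section $P$ of $S^k\bV\otimes\bA$ on the whole of $X^n$. This construction is injective and compatible with the maps from $S^kG$. By symmetry it remains to check (\ref{eq: local}) for $\Delta_{12}$, in the coordinates (\ref{eq: chart}) and with $A$ trivialized.

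{\it Case (a).} In the coordinate frame we have $\sigma=2\,dz$ and $w=2\,dy$, and
$$dy=\frac{du}{2t}\,(1,m)+t\,(0,dm).$$
After this substitution $P$ has no pole along $t=0$. Lemma \ref{lmm: appendix}, applied for each fixed value of the remaining variables, gives (\ref{eq: local}) with $c=3$.

{\it Case (b).} The sum of the coordinate two-forms of the $n$ factors is
$$2\,dz_1\wedge dz_2+2\,dy_1\wedge dy_2+\cdots=2\,dz_1\wedge dz_2+du\wedge dm_2+\cdots,$$
where the dots stand for the forms of the last $n-2$ factors. This form is nondegenerate on our chart of $U$. It identifies $T_U$ with $\Omega_U$ there, compatibly with the local isomorphisms $T_X\simeq\Omega_X$. So the computation of case (a) applies.

{\it Case (c).} The subscheme of length two with coordinates $(z,u,m)$ is $\{z+s(1,m):s^2=u\}$. Its ring of functions has basis $1,s$, and these functions take the values $(1,1)$ and $(t,-t)$ at $(x_1,x_2)$. Hence $q^*V^{[n]}$ has a frame made of the components of $\sigma$, of $tw$ and of the other $\xi_l$. The pull-back of $P_\alpha$ is then divisible by $t^{|\alpha|}$, which is (\ref{eq: local}) with $c=1$.
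\end{proof}

\section{Admissible tensors on $X^n$}
We keep the notation of section \ref{sec: diag}. The bundle $V$ and the integer $c$ are now arbitrary, and sections are not assumed to be $\perm_n$-invariant.

\subsection{The algebra of admissible tensors}

\begin{notat}
Let $X_G^n\subset X^n$ be the open set of points $x$ for which $G\to\bV_x$ is injective. Let $K_x\subset\bV_x^*$ be the annihilator of the image of $G$.
\end{notat}

\begin{lemma}\label{lmm: hartogs}
If $n\geq h+1$, the complement of $X^n_G$ has codimension at least two. Whenever this complement has codimension at least two, the map $S^kG\to H^0(S^k\bV)$ is injective, and its image consists of the sections $P$ such that $P(x;\cdot)$ is invariant under translation by $K_x$ for general $x$.
\end{lemma}
\begin{proof}
The complement is the union of the sets $Z(s)^n$, where $Z(s)$ is the zero locus of a nonzero $s\in G$. These sets have codimension at least $n$ and depend on $h-1$ parameters. This gives the first claim.

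On $X_G^n$, the trivial bundle $S^kG\otimes\OO$ is a subbundle of $S^k\bV$, and its fibre consists of the $K_x$-invariant polynomials. The second claim follows, because regular functions on $X_G^n$ are constant.
\end{proof}

For $P\in H^0(S^k\bV)$ write $P=\sum_aP^{(a)}$, where $P^{(a)}$ has degree $a$ in $\xi_1$. Put $x'=(x_2,\dots,x_n)$ and $\xi'=(\xi_2,\dots,\xi_n)$. For fixed $(x',\xi')$, the term $P^{(a)}$ is a section of $S^aV$ on $X$. In particular $P^{(0)}$ does not depend on $x_1$, and is a tensor on $X^{n-1}$.

\begin{lemma}\label{lmm: constant}
Let $n\geq h+2$ and let $P\in H^0(S^k\bV)$ be $c$-admissible. Then the tensor $P^{(0)}$ on $X^{n-1}$ comes from a unique element of $S^kG$.
\end{lemma}
\begin{proof}
Fix $(x',\xi')$, and let $s\in G$ be the corresponding value of $P^{(1)}$. By (\ref{eq: local}), the restriction of $P$ to $\Delta_{1j}$ depends on $\xi_1$ and $\xi_j$ only through their sum. Thus, for $\kappa_j\in V^*_{x_j}$,
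$$P(x_j,x';\kappa_j,\xi')=P^{(0)}(x';\xi_2,\dots,\xi_j+\kappa_j,\dots,\xi_n).$$
Compare the terms which are linear in $\kappa_j$ and sum over $j$. We find that the derivative of $P^{(0)}(x';\cdot)$ at $\xi'$, in the direction $\kappa=(\kappa_2,\dots,\kappa_n)$, equals
$$\sum_{j\geq 2}\langle\kappa_j,s(x_j)\rangle .$$
This is zero for $\kappa\in K_{x'}$. We conclude by lemma \ref{lmm: hartogs} on $X^{n-1}$.
\end{proof}

\begin{lemma}\label{lmm: order}
Let $P$ be $c$-admissible, and suppose that $P^{(i)}=0$ for $i<a$. Then $P$ vanishes to order at least $a/c$ along each $\Delta_{1j}$.
\end{lemma}
\begin{proof}
We may assume $P\neq0$. Let $r$ be its order along $\Delta_{1j}$, and let $\bar P\neq0$ be its class in $(\II_{1j}^r/\II_{1j}^{r+1})\otimes S^k\bV$. Use the variables of remark \ref{rmk: local}, and regard $\bar P$ as a polynomial in $w$, the other variables being fixed and general. By (\ref{eq: local}) it has degree at most $cr$. Since $\xi_1=(\sigma+w)/2$, it has multiplicity at least $a$ at the point $w=-\sigma$. Hence $a\leq cr$.
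\end{proof}

\begin{lemma}\label{lmm: points}
Let $L$ be an ample and globally generated line bundle such that $V^*\langle\frac1cL\rangle$ is ample, and let $a\geq1$. Then no nonzero section of $S^aV$ has multiplicity at least $a/c$ at $L^d$ general points of $X$.
\end{lemma}
\begin{proof}
The existence of such a section is a closed condition on configurations of distinct points, so one configuration suffices. We take the $L^d$ points in which $d$ general members of $|L|$ meet transversally. The curves cut out by $d-1$ general linear combinations of these divisors are smooth and connected. They contain all the points, and they cover a dense subset of $X$.

A nonzero section as in the statement would restrict nontrivially to one such curve $C$. It would then generate a line subbundle of $S^aV|_C$ of degree at least $\frac acL^d=\frac ac\,L\cdot C$. This contradicts the ampleness of $(S^aV^*)\langle\frac acL\rangle$.
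\end{proof}

\begin{theorem}\label{thm: general}
Let $L$ be an ample and globally generated line bundle such that $V^*\langle\frac1cL\rangle$ is ample. If $n>L^d$ and $n\geq h+2$, then, for every $k$, the space $S^kG$ maps isomorphically onto the space of $c$-admissible sections of $S^k\bV$.
\end{theorem}
\begin{proof}
The map is injective by lemma \ref{lmm: hartogs}. Let $P$ be $c$-admissible. By lemma \ref{lmm: constant}, after subtracting an element of $S^kG$ we may assume that $P^{(0)}=0$.

Suppose that $P\neq0$, and let $a\geq1$ be minimal with $P^{(a)}\neq0$. By lemma \ref{lmm: order}, the section $P$ vanishes to order at least $a/c$ along all the $\Delta_{1j}$, and so does its component $P^{(a)}$. For general $(x',\xi')$ we obtain a nonzero section of $S^aV$ with multiplicity at least $a/c$ at the $n-1\geq L^d$ general points $x_2,\dots,x_n$. This contradicts lemma \ref{lmm: points}.
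\end{proof}

\begin{remark}\label{rmk: sums}
The inequality $n\geq h+2$ was used only to bound the codimension of the complements of $X_G^{n-1}$ and $X_G^n$. These open sets do not change when $V$ is replaced by $V^{\oplus p}$, and neither does the condition on $L$. So the hypotheses of theorem \ref{thm: general} for $V$ imply its conclusion for all the bundles $V^{\oplus p}$.
\end{remark}

\subsection{Tensors with values in a line bundle}\label{subsec: twist}
Lemma \ref{lmm: constant} does not survive an ample twist. We use instead a negative vector bundle on a curve along which the first point moves.

\begin{notat}\label{notat: N}
Fix a very ample line bundle $H$ such that $V^*\otimes H$ is globally generated. Choose $e$ so large that, with $L=H^{e}$,
\begin{equation}\label{eq: choice}
H^i(X,V\otimes L^{-j})=0\quad\mbox{for }i<d,\ j\geq1,\qquad\qquad N:=h^0(L)-d>\max\{h,\ c\,e^{d-1}H^d\}.
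\end{equation}
This is possible by Serre vanishing and duality, and because $h^0(L)$ grows like $e^d$. In this subsection $n\geq N+1$.
\end{notat}

Let $x\in X^n$ be general. In the embedding given by $L$, the points $x_1,\dots,x_{N+1}$ span a linear space of codimension $d-1$. This space is general, because a general curve section of $X$ spans the linear space which cuts it out. So it meets $X$ in a smooth connected curve $C$. By (\ref{eq: choice}) and the Koszul resolution of $\OO_C$, restriction is an isomorphism
\begin{equation}\label{eq: res}
G\simeq H^0(C,V|_C).
\end{equation}
Choose a smooth cyclic cover $f:\tilde C\to C$ of degree $c$ which is totally ramified over $x_2,\dots,x_{N+1}$, and possibly ramified elsewhere. Write $f^*x_j=c\,y_j$, and put
$$D=\sum_{j=2}^{N+1}y_j,\qquad W=\bigoplus_{j=2}^{N+1}V_{x_j}.$$
Let $F\subset f^*V\oplus (W\otimes\OO_{\tilde C})$ be the sheaf of the pairs $(v,(v_j))$ such that $v(y_j)=v_j(y_j)$ for all $j$. It is a vector bundle, and there is an exact sequence
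\begin{equation}\label{eq: F}
0\to f^*V(-D)\to F\to W\otimes\OO_{\tilde C}\to0.
\end{equation}
Since $N\geq h$ and $x$ is general, $G\to W$ is injective. Therefore $s\mapsto(f^*s,(s(x_j)))$ makes $G\otimes\OO_{\tilde C}$ a subbundle of $F$. Let $Q$ be the quotient. The next lemma is a variant of Gieseker's observation on the ampleness of nonsplit extensions on curves \cite{Gie71}.

\begin{lemma}\label{lmm: negative}
Every nonzero subsheaf of $Q$ has negative degree. In particular $\mu_{\max}(Q)\leq-1/(n\rk V)$.
\end{lemma}
\begin{proof}
The bundle $V$ embeds in a sum of copies of $H$, and $\deg f^*H(-D)=c\,e^{d-1}H^d-N<0$. So every nonzero subsheaf of $f^*V(-D)$ has negative degree.

Let $(v,(v_j))$ be a global section of $F$. The average of $v$ under the Galois group of $f$ descends to a section $s$ of $V|_C$ with $s(x_j)=v_j$. By (\ref{eq: res}) we have $s\in G$. Hence the kernel of the connecting map $W\to H^1(f^*V(-D))$ of (\ref{eq: F}) is $G$. The exact sequence
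$$0\to f^*V(-D)\to Q\to(W/G)\otimes\OO_{\tilde C}\to0$$
now gives $H^0(Q)=0$.

Let $Q'\subset Q$ have nonnegative degree. Its image in $(W/G)\otimes\OO_{\tilde C}$ has degree at most zero, and its intersection with $f^*V(-D)$ has negative degree unless it is zero. So the intersection is zero, and $Q'$ is a subsheaf of degree zero of a trivial bundle. Such a sheaf is trivial. Since $H^0(Q)=0$, we get $Q'=0$.
\end{proof}

\begin{theorem}\label{thm: twist}
Let $n\geq N+1$ and let $A$ be ample. The dimension of the space of $c$-admissible sections of $S^k\bV\otimes\bA$ is $O(k^{h-1})$. In particular, if $h=0$, this space is zero for large $k$.
\end{theorem}
\begin{proof}
Let $P$ be $c$-admissible, and let $x\in X^n$ be general.

{\it Step 1.} Consider the map $g:\tilde C\to X^n$, $y\mapsto(f(y),x_2,\dots,x_n)$. Put
$$W'=\bigoplus_{j>N+1}V_{x_j},\qquad F'=F\oplus (W'\otimes\OO_{\tilde C})\subset g^*\bV.$$
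We claim that $g^*P$ is a section of $S^kF'\otimes f^*A$. Away from $D$ we have $F'=g^*\bV$. Near $y_j$, the sheaf $F'$ contains both the image of $g^*\mathcal{N}_{1j}$ and the sheaf $g^*\bV(-y_j)$. Moreover $\II_{1j}$ generates the ideal $\OO(-c\,y_j)$, so $\II_{1j}\cdot S^l\bV$ maps to $S^lF'$ for $l\leq c$. This proves the claim.

{\it Step 2.} The trivial bundle with fibre $G':=G\oplus W'$ is a subbundle of $F'$, with quotient $Q$. So $S^kF'$ has an increasing filtration by the subbundles $S^{k-j}G'\cdot S^jF'$, with graded pieces $S^{k-j}G'\otimes S^jQ$. By lemma \ref{lmm: negative},
$$H^0(S^jQ\otimes f^*A)=0\qquad\mbox{for }j>b_0:=n\,c\,(\rk V)\,(A\cdot L^{d-1}).$$
Hence $g^*P$ lies in the step $b_0$ of the filtration. Evaluate it at a point over $x_1$. We find that $P(x;\cdot)$ is killed by any $b_0+1$ derivatives in directions annihilating $G'$. These directions form the subspace $K_x^1\subset K_x$ of the vectors supported on the indices $\{1,2,\dots,N+1\}$.

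{\it Step 3.} For $i>N+1$, the same argument applies to the subspace $K^i_x\subset K_x$ of the vectors supported on $\{i,2,\dots,N+1\}$. Since $W^*\to G^*$ is surjective, $K_x$ is the sum of $K^1_x$ and of these $K_x^i$. Therefore $P(x;\cdot)$ is killed by any $b+1$ derivatives along $K_x$, where $b=nb_0$ depends neither on $k$ nor on $P$.

For $k\geq b$, this means that $P|_{X_G^n}$ is a section of the subbundle $(S^{k-b}G\cdot S^b\bV)\otimes\bA$. Let $\mathbf{Q}$ be the vector bundle $\bV/(G\otimes\OO)$ on $X_G^n$. The dimension in the statement is then at most
$$\sum_{j=0}^{b}\dim S^{k-j}G\cdot h^0(X^n_G,S^j\mathbf{Q}\otimes\bA).$$
By lemma \ref{lmm: hartogs}, each $S^j\mathbf{Q}\otimes\bA$ extends to a reflexive coherent sheaf on $X^n$ with the same sections. So the second factors are finite, and they do not depend on $k$.
\end{proof}

\section{Applications}

\subsection{Symmetric differentials}

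\begin{theorem}\label{thm: omega}
Let $X$ be a smooth projective variety of dimension $d\geq 2$ and $Y$ a projective resolution of $S^nX$. Let $L$ be an ample and globally generated line bundle such that $T_X\langle \frac13L\rangle$ is ample. If $n>L^d$ and $n\geq h^0(\Omega_X)+2$, then the natural map
$$S^\bullet H^0(X,\Omega_X)\to R(Y,\Omega_Y)$$
is an isomorphism.
\end{theorem}
\begin{proof}
By proposition \ref{pps: adm}, the space $H^0(Y,S^k\Omega_Y)$ embeds in the space of $3$-admissible sections. By theorem \ref{thm: general}, the composite map from $S^kG$ to the latter space is bijective.
\end{proof}

\begin{crl}\label{crl: ample}
Let $X$ be a smooth projective surface with $\Omega_X$ ample. If $n>9K_X^2$, then
$$R(X^{[n]},\Omega_{X^{[n]}})=S^\bullet H^0(X,\Omega_X).$$
\end{crl}
\begin{proof}
Take $L=3K_X$. Then $T_X\langle\frac13L\rangle=T_X\otimes K_X\simeq\Omega_X$ is ample. The line bundle $K_X$ is ample and $K_X^2>c_2(X)>0$, so $L$ is globally generated by Reider's theorem \cite{Rei88}. Finally, the inequality $\chi(\OO_X)\geq1$ and Noether's inequality give $h^0(\Omega_X)\leq p_g(X)\leq\frac12K_X^2+2$. Hence $n\geq h^0(\Omega_X)+2$.
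\end{proof}

A fake projective plane is a ball quotient with $K_X^2=9$ and $h^0(\Omega_X)=0$. This gives the example of the introduction.

\subsection{Tangent and tautological bundles}
In this subsection $X$ is a smooth projective surface and $L$ is an ample and globally generated line bundle on $X$.

\begin{theorem}\label{thm: tangent}
Let $\mathfrak{g}=H^0(X,T_X)$. Suppose that $\Omega_X\langle\frac13L\rangle$ is ample, that $n>L^2$ and that $n\geq\dim\mathfrak{g}+2$. Then
$$R(X^{[n]},T_{X^{[n]}})=S^\bullet\mathfrak{g}.$$
Moreover, the ring of global differential operators on $X^{[n]}$ is the enveloping algebra of $\mathfrak{g}$.
\end{theorem}
\begin{proof}
The first statement follows from case (b) of proposition \ref{pps: adm} and from theorem \ref{thm: general}. For the second, the principal symbol embeds the graded ring of the ring of differential operators in $R(X^{[n]},T_{X^{[n]}})=S^\bullet\mathfrak{g}$. By the Poincar\'e--Birkhoff--Witt theorem, the map from the enveloping algebra is then an isomorphism on graded rings, hence an isomorphism.
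\end{proof}

For $X=\PP^2$ we may take $L=\OO(7)$, since $\Omega_{\PP^2}(2)$ is globally generated. So $R(X^{[n]},T_{X^{[n]}})=S^\bullet\mathfrak{sl}_3$ for $n\geq50$.

\begin{theorem}\label{thm: taut}
Let $E$ be a vector bundle on $X$ such that $E^*\otimes L$ is ample. If $n>L^2$ and $n\geq h^0(E)+2$, then, for all $k$,
$$H^0(X^{[n]},(E^{[n]})^{\otimes k})=H^0(X,E)^{\otimes k}.$$
Consequently $H^0(X^{[n]},S^\lambda E^{[n]})=S^\lambda H^0(X,E)$ for every Schur functor $S^\lambda$.
\end{theorem}
\begin{proof}
Apply case (c) of proposition \ref{pps: adm} and remark \ref{rmk: sums} to the bundle $E^{\oplus k}$. We get that the natural map
$$S^k\big(H^0(E)^{\oplus k}\big)\to H^0\big(S^k((E^{[n]})^{\oplus k})\big)$$
is bijective. Its component of multidegree $(1,\dots,1)$ is the first statement. This isomorphism is $\perm_k$-equivariant, which gives the second.
\end{proof}

\subsection{Pseudoeffectivity}

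\begin{theorem}\label{thm: pseff}
Consider one of the three cases of notation \ref{notat: cases}, and let $n>N$, with $N$ as in notation \ref{notat: N}. Then
$$h^0(Y,S^k\cV\otimes\mathcal{M})=O(k^{h-1})$$
for every line bundle $\mathcal{M}$ on $Y$. In particular $\cV$ is pseudoeffective if and only if $h>0$.
\end{theorem}
\begin{proof}
For $A$ ample, the line bundle $\rho^*\mathcal{D}_A$ is big. After replacing $A$ by a power, we may therefore embed $\mathcal{M}$ in $\rho^*\mathcal{D}_A$. The estimate now follows from proposition \ref{pps: adm} and theorem \ref{thm: twist}.

If $h>0$, then $\cV$ has a nonzero section and is pseudoeffective. For the converse, recall that for a pseudoeffective divisor $\zeta$ on a smooth projective variety there is a divisor $B$ such that $k\zeta+B$ is effective for all $k\geq1$ \cite[Chapter V, \S1]{Nak04}. Apply this to $\OO(1)$ on $\PP(\cV)$. If $\cV$ is pseudoeffective, we find $\mathcal{M}$ with $H^0(S^k\cV\otimes\mathcal{M})\neq0$ for all large $k$. Hence $h>0$.
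\end{proof}

\subsection{Bigness for low $n$}
We now construct symmetric differentials by forcing enough vanishing along the diagonals, in the spirit of \cite{CCR22}.

\begin{pps}\label{pps: big}
Let $X$ be a smooth projective surface and $M$ a line bundle such that $\Omega_X\otimes M^{-2}$ is ample. Then $\Omega_{X^{[n]}}$ is big for $2\leq n\leq h^0(M)$.
\end{pps}
\begin{proof}
Choose linearly independent sections $s_1,\dots,s_n$ of $M$. The determinant $\theta=\det(s_i(x_j))$ is a nonzero section of $M^{\boxtimes n}$ which vanishes on all the diagonals. Let $a_1>\dots>a_n\geq0$ be integers with sum $k$, and let
$$\psi\in\bigotimes_{i=1}^nH^0(X,S^{a_i}\Omega_X\otimes M^{-2a_1}).$$
Then $\theta^{2a_1}\psi$ is a symmetric differential on $X^n$, and it vanishes to order at least $a_i+a_j$ along $\Delta_{ij}$. In the coordinates (\ref{eq: chart}), the components of $t\,dy$ are regular sections of $q^*\Omega_U$. So $\theta^{2a_1}\psi$ defines a section of $q^*S^k\Omega_U$. Its symmetrization descends to $U$, and then extends to $X^{[n]}$. Since the sequences $(a_i)$ are strictly decreasing, their permutations are all distinct. Therefore
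\begin{equation}\label{eq: count}
h^0(S^k\Omega_{X^{[n]}})\geq\sum_{(a_i)}\ \prod_{i=1}^nh^0(S^{a_i}\Omega_X\otimes M^{-2a_1}).
\end{equation}

Choose $\epsilon>0$ such that $\Omega_X\langle-\tau M\rangle$ is ample for $2\leq\tau\leq2+\epsilon$. By Fujita's vanishing theorem and the Riemann--Roch theorem on $\PP(\Omega_X)$, there is $\beta>0$ such that
$$h^0(S^a\Omega_X\otimes M^{-l})\geq\beta a^3\qquad\mbox{for $a$ large and }2\leq l/a\leq2+\epsilon.$$
For large $k$, the number of sequences with $2a_1\leq(2+\epsilon)a_n$ is at least a positive multiple of $k^{n-1}$. So the right hand side of (\ref{eq: count}) is at least a positive multiple of $k^{4n-1}$. Since $\dim\PP(\Omega_{X^{[n]}})=4n-1$, this is bigness.
\end{proof}

\begin{crl}\label{crl: sharp}
There exist $\gamma>0$ and surfaces $X$ with $\Omega_X$ ample, $h^0(\Omega_X)=4$ and $K_X^2$ arbitrarily large, such that $\Omega_{X^{[n]}}$ is big for all $n\leq\gamma K_X^2$. Hence the linear growth of the bound in corollary \ref{crl: ample} is optimal.
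\end{crl}
\begin{proof}
Let $\Theta$ be a very ample line bundle on an abelian fourfold $J$. By Debarre's theorem \cite{Deb05}, for suitable positive integers $e_1,e_2$, general members of $|e_1\Theta|$ and $|e_2\Theta|$ meet in a surface $X_1$ with ample cotangent bundle. Choose a rational number $0<\epsilon<1$ such that $\Omega_{X_1}\langle-2\epsilon\Theta\rangle$ is ample.

Let $l$ be a positive integer with $\epsilon l^2\in\mathbb{Z}$, and let $X_l$ be the preimage of $X_1$ under multiplication by $l$. It is a smooth complete intersection of divisors numerically equivalent to $e_1l^2\Theta$ and $e_2l^2\Theta$. We have $K^2_{X_l}=l^8K^2_{X_1}$, and $h^0(\Omega_{X_l})=4$ by the Lefschetz theorem. Put $M=\Theta^{\epsilon l^2}$. The bundles $\Omega_{X_l}$ and $\Omega_{X_l}\otimes M^{-2}$ are ample, because they are numerically the pull-backs of $\Omega_{X_1}$ and $\Omega_{X_1}\langle-2\epsilon\Theta\rangle$.

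Since $\epsilon<e_i$, the Koszul complex shows that $H^0(J,M)\to H^0(X_l,M)$ is injective. Hence $h^0(X_l,M)\geq\epsilon^4l^8$. Proposition \ref{pps: big} gives the statement with $\gamma=\epsilon^4/K^2_{X_1}$.
\end{proof}

\appendix
\section{Appendix: The estimate along a diagonal}
We prove here the local statement used in proposition \ref{pps: adm}. For $d=2$ it concerns symmetric differentials on the resolution of a node, which are studied in detail in \cite{BO06, BTV22}. We write $\hat m=(1,m_2,\dots,m_d)$ and $\dot m=(0,\dot m_2,\dots,\dot m_d)$.

\begin{lemma}\label{lmm: appendix}
Let $P(y,\eta)=\sum_\alpha P_\alpha(y)\eta^\alpha$ be a polynomial in $\eta\in\mathbb{C}^d$ whose coefficients are holomorphic near $0\in\mathbb{C}^d$. Suppose that
$$P\Big(t\hat m,\ \frac{\dot u}{2t}\,\hat m+t\,\dot m\Big)$$
has no pole along $t=0$. Then $P_\alpha$ vanishes to order at least $|\alpha|/3$ at the origin.
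\end{lemma}
\begin{proof}
Expand $P=\sum P_{r,e}$, where $P_{r,e}$ is homogeneous of degree $r$ in $y$ and of degree $e$ in $\eta$. We must show that $P_{r,e}\neq0$ implies $e\leq3r$. Write
$$P_{r,e}(\hat m,\hat m+\dot m)=\sum_jQ_{r,e,j}(m,\dot m),$$
with $Q_{r,e,j}$ homogeneous of degree $j$ in $\dot m$. Then the function in the statement equals
$$\sum_{r,e,j}t^{\,r-e+2j}\,(\dot u/2)^{e-j}\,Q_{r,e,j}(m,\dot m).$$
The degrees of a term in $\dot m$, $\dot u$ and $t$ determine $j$, $e$ and $r$. So there is no cancellation, and $Q_{r,e,j}\neq0$ implies $e\leq r+2j$.

Suppose that $P_{r,e}\neq0$, and let $j$ be minimal with $Q_{r,e,j}\neq0$. Then $j$ is the order of vanishing of $P_{r,e}$ along the diagonal of $\PP^{d-1}\times\PP^{d-1}$. For general $\eta$, the nonzero form $P_{r,e}(\cdot,\eta)$ has degree $r$, and it has multiplicity at least $j$ at $[\eta]$. Hence $j\leq r$, and $e\leq r+2j\leq3r$.
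\end{proof}

\begin{remark}
The factor $3$ cannot be lowered in the lemma, since $(y_1\,dy_2-y_2\,dy_1)\,dy_1^2=\frac14\,dm_2\,du^2$.
\end{remark}

\footnotesize
\begin{thebibliography}{CCR22}

\bibitem[AA03]{AA03}
D.~Arapura and S.~Archava.
\newblock Kodaira dimension of symmetric powers.
\newblock {\em Proc. Amer. Math. Soc.}, 131:1369--1372, 2003.

\bibitem[BL23]{BL}
A.~Beauville and J.~Liu.
\newblock The algebra of symmetric tensors on smooth projective varieties.
\newblock Preprint, 2023.

\bibitem[BO06]{BO06}
F.~Bogomolov and B.~de~Oliveira.
\newblock Hyperbolicity of nodal hypersurfaces.
\newblock {\em J. Reine Angew. Math.}, 596:89--101, 2006.

\bibitem[BTV22]{BTV22}
N.~Bruin, J.~Thomas and A.~V\'arilly-Alvarado.
\newblock Explicit computation of symmetric differentials and its application to quasihyperbolicity.
\newblock {\em Algebra Number Theory}, 16:1377--1405, 2022.

\bibitem[CCR22]{CCR22}
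F.~Campana, B.~Cadorel and E.~Rousseau.
\newblock Hyperbolicity and specialness of symmetric powers.
\newblock {\em J. \'Ec. polytech. Math.}, 9:381--430, 2022.

\bibitem[Dan01]{Dan01}
G.~Danila.
\newblock Sur la cohomologie d'un fibr\'e tautologique sur le sch\'ema de Hilbert d'une surface.
\newblock {\em J. Algebraic Geom.}, 10:247--280, 2001.

\bibitem[Dan07]{Dan07}
G.~Danila.
\newblock Sections de la puissance tensorielle du fibr\'e tautologique sur le sch\'ema de Hilbert des points d'une surface.
\newblock {\em Bull. Lond. Math. Soc.}, 39:311--316, 2007.

\bibitem[Deb05]{Deb05}
O.~Debarre.
\newblock Varieties with ample cotangent bundle.
\newblock {\em Compos. Math.}, 141:1445--1459, 2005.

\bibitem[Gie71]{Gie71}
D.~Gieseker.
\newblock $p$-ample bundles and their Chern classes.
\newblock {\em Nagoya Math. J.}, 43:91--116, 1971.

\bibitem[HLS22]{HLS22}
A.~H\"oring, J.~Liu and F.~Shao.
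\newblock Examples of Fano manifolds with non-pseudoeffective tangent bundle.
\newblock {\em J. Lond. Math. Soc.}, 106:27--59, 2022.

\bibitem[HP19]{HP19}
A.~H\"oring and T.~Peternell.
\newblock Algebraic integrability of foliations with numerically trivial canonical bundle.
\newblock {\em Invent. Math.}, 216:395--419, 2019.

\bibitem[Kob80]{Kob80}
S.~Kobayashi.
\newblock The first Chern class and holomorphic symmetric tensor fields.
\newblock {\em J. Math. Soc. Japan}, 32:325--329, 1980.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I, II}.
\newblock Springer, Berlin, 2004.

\bibitem[Nak04]{Nak04}
N.~Nakayama.
\newblock {\em Zariski-decomposition and abundance}, volume 14 of {\em MSJ Memoirs}.
\newblock Mathematical Society of Japan, Tokyo, 2004.

\bibitem[Rei88]{Rei88}
I.~Reider.
\newblock Vector bundles of rank 2 and linear systems on algebraic surfaces.
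\newblock {\em Ann. of Math.}, 127:309--316, 1988.

\bibitem[Sak79]{Sak79}
F.~Sakai.
\newblock Symmetric powers of the cotangent bundle and classification of algebraic varieties.
\newblock In {\em Algebraic geometry (Copenhagen, 1978)}, volume 732 of {\em Lecture Notes in Math.}, pages 545--563. Springer, 1979.

\bibitem[Sca15]{Sca15}
L.~Scala.
\newblock Higher symmetric powers of tautological bundles on Hilbert schemes of points on a surface.
\newblock arXiv:1502.07595, 2015.

\end{thebibliography}
\end{document}
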